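\documentclass{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newenvironment{inttheorem}[1]
 {\par\medskip\noindent\textbf{#1.}\itshape\ }{\par\medskip}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Ab}{\mathfrak{Ab}}
\newcommand{\Laby}{\mathfrak{Laby}}
\newcommand{\Sym}{\mathfrak{S}}
\newcommand{\ob}[1]{\langle #1\rangle}
\DeclareMathOperator{\Fun}{Fun}
\DeclareMathOperator{\Add}{Add}
\DeclareMathOperator{\Pol}{Pol}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\per}{per}
\DeclareMathOperator{\ce}{cr}

\title{POLYNOMIAL FUNCTORS\\ ON CATEGORIES WITH SUMS}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{flushright}
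\emph{Give me a place to stand, and I will move the earth.}\\
Archimedes, according to Pappus
\end{flushright}

\begin{abstract}
\noindent
Xantcha's labyrinth classification of functors on a pointed algebraic theory is
extended to every category with binary sums. Neither a zero object nor a
generating object is required. For an algebraic theory, pointed or not, we derive
generators and relations, finite in number in each polynomial degree when the
theory is finitely presented. We then determine exactly when the functors of
degree $n$ are classified by their value on the free algebra of rank $r$.
\end{abstract}

\bigskip

\noindent
The cross-effects of Eilenberg \& Mac Lane \cite{EM} break the values of a
functor into pieces, and a classification says what structure on the pieces is
needed to put the functor together again. For polynomial functors this was done
by Baues, Dreckmann, Franjou \& Pirashvili \cite{BDFP} on free abelian groups,
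and by Hartl, Pirashvili \& Vespa \cite{HPV} on free algebras over a set operad.
Hartl \& Vespa \cite{HV} treated quadratic functors on any \emph{pointed
algebraic theory} $C$, whose objects are the finite sums $\Omega^X$ of one object
and whose empty sum is a zero object. Xantcha \cite{X} then proved, for every
such $C$ and every abelian category $D$, an equivalence
$$
\Fun(C,D)\simeq \Add(\Laby(C),D),
$$
where the \emph{labyrinth category} $\Laby(C)$ is built on finite sets by
generators and relations. The functors of degree $n$ correspond to those
vanishing on sets of more than $n$ elements.

The zero object excludes such theories as semigroups, affine spaces, lattices and
$G$-sets. It cannot simply be ignored, since the decomposition
$F(\Omega^X)=\bigoplus_{A\subseteq X}\ce_A F$ fails without it. On non-empty
sets, the augmentation kernel of $\Z[X]$ has rank $|X|-1$, which is not a
non-negative combination of the numbers $\binom{|X|}{k}$. We therefore set one
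summand aside as a \emph{base}, and let it do the work of the zero object.

\begin{inttheorem}{Theorems \ref{S: Fun} and \ref{S: Pol}}
Let $C$ be any essentially small category with binary sums, and $D$ an additive
category in which idempotents split. Taking cross-effects is an equivalence
$\Phi\colon\Fun(C,D)\to\Add(\Laby(C),D)$, and $F$ has degree $n$ if and only if
$\Phi(F)$ vanishes on the based sets of more than $n$ elements.
\end{inttheorem}

Our $\Laby(C)$ is given by a basis and a multiplication table. For a pointed
theory it is Xantcha's category, whose groups of arrows are thus shown to be free
on explicit bases. For theories we also obtain a presentation, which requires
generators only for the basic operations, where \cite{X} uses all terms.

\begin{inttheorem}{Theorem \ref{S: Pres} and Corollary \ref{K: Finite}}
Every presentation of an algebraic theory $C$ yields an explicit presentation of
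its labyrinth category. If the former is finite, the functors $C\to D$ of degree
$n$ are the representations in $D$ of a finite quiver with finitely many
relations.
\end{inttheorem}

Next comes the question of how much of the labyrinth is really needed. Leave the
initial object aside, and say that $\Omega^r$ \emph{detects degree $n$} if no
non-zero functor of degree $n$ vanishes on it. Equivalently, $F\mapsto
F(\Omega^r)$ identifies these functors with the modules over a quotient of the
monoid ring of $C(\Omega^r,\Omega^r)$. The classification shows that $r=n+1$
always suffices, and $r=n$ in the pointed case. Theorem \ref{S: Rank} gives a
necessary and sufficient condition for every theory, every $n$ and every $r$. It
is a marriage condition on the representations $W$ of the ring $\Lambda$ of
formal partial derivatives of terms, and it takes a closed form for many familiar
theories. Put $W'=\sum_t(\partial t-1)W$, summed over the unary terms.

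\begin{inttheorem}{Theorem \ref{S: Taylor} and Corollary \ref{K: Modules}}
Let $C$ have a Taylor term (for instance a Mal'cev or a semilattice term), or a
binary term with a unit. Then $\Omega^r$ detects degree $n$ if and only if
$$
(r-1)\dim W+\dim W'\geq n
$$
for every non-zero representation $W$ of $\Lambda$ over a field. For free modules
over a ring $A$, the condition is that $A$ have no non-zero representation of
dimension less than $n/r$ over any field.
\end{inttheorem}

An example shows that the closed form fails for general theories whenever $r<n$.
For $r=n$ we can list, for every theory, all the functors that escape detection.

\begin{inttheorem}{Theorem \ref{S: Exterior}}
The functors of degree $n$ that vanish on $\Omega^n$ are precisely the functors
$\bigwedge^nL\otimes_{R_n}M$, where $R_n$ is an explicit quotient of $\Lambda$,
$M$ is an $R_n$-module, and $L(\Omega^X)$ is the kernel of the sum $R_n^X\to R_n$.
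\end{inttheorem}

Theorem \ref{S: Fun} rests on a Morita argument of a well-established kind; see
Pirashvili \cite{PDK} and Lack \& Street \cite{LS}. For the category of finite
sets, the idempotents attached to a base point are those of Powell \cite{Powell},
and the exceptional role of exterior powers was found by Wiltshire-Gordon
\cite{WG}. Warg \cite{Warg} constructs a Morita equivalent normalisation of any
linear category with a suitable action of simplicial operators, and this applies
to the non-empty sums of a theory. The wreath products of Section \ref{A: Top}
go back, for additive categories, to Pirashvili \cite{PPol}; the corresponding
quotients $\Pol_n/\Pol_{n-1}$ are studied without a zero object by Djament \&
Vespa \cite{DV}. The main work here lies in Theorems \ref{S: Pres} and
\ref{S: Rank}. To our knowledge, both are new for pointed theories as well, and
the latter already for modules over a ring.

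\section{Categories with Sums}

We fix an essentially small category $C$ with binary sums, and an additive
category $D$ in which idempotents split. Functors on $C$ are identified with
additive functors on its linearisation $\Z C$. Sums and differences of arrows are
always formed in $\Z C$. We use the identification
$$
\Z C(M_1+\cdots+M_k,N)=\Z C(M_1,N)\otimes\cdots\otimes\Z C(M_k,N),
$$
and write $[k]=\{1,\dots,k\}$.

\begin{definition}
A \textbf{frame} for $C$ consists of:
\begin{itemize}
\item a set of \emph{generators}, such that every object is a retract of a finite
sum of generators (an initial object counts as the empty sum);
\item a set of \emph{bases}, such that every object $N$ admits arrows
$B\to N\to B$ for some base $B$;
\item one arrow $u\colon\Omega\to B$ for each generator $\Omega$ and base $B$
with $C(\Omega,B)\neq\emptyset$.
\end{itemize}
\end{definition}

Frames always exist, as all objects of a skeleton may be taken for both
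generators and bases. We fix one. A \textbf{based set} is a finite set $X$,
together with a base $B$ and, for each $x\in X$, a generator $\Omega_x$ admitting
an arrow to $B$. Its subsets are again based sets. Put
$$
\ob X=B+\sum_{x\in X}\Omega_x .
$$
\emph{Every object $N$ is a retract of some $\ob X$.} Indeed, choose a retraction
$\sum\Omega_x\to N$ and arrows $B\to N\to B$. Then each $\Omega_x$ maps to $B$,
and the retraction extends over $B$.

An \textbf{algebraic theory} is a category whose objects are the finite sums
$\Omega^X$ of an object $\Omega$. An arrow $\alpha\colon\Omega^Z\to\Omega^X$
substitutes, for each $z\in Z$, a \emph{term} $\alpha_z$ in the variables $X$.
Let $C_+$ be the full subcategory of the sums with $X\neq\emptyset$. We always
frame $C_+$ with $\Omega$ as sole generator and sole base, and with $u=1$. Then
$\ob X$ is free on $X$ and one further variable $*$. If the theory has a
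constant, this is also a frame for $C$, and another is obtained by using
$0=\Omega^\emptyset$ as the base. If it has none, we frame $C$ by admitting both
bases $\Omega$ and $0$.

We shall twice use the \emph{Morita principle}. Let $\hat{\mathcal B}$ be the
completion of a small pre-additive category $\mathcal B$ under finite direct sums
and retracts, and let $\mathcal A\subseteq\hat{\mathcal B}$ be a full
subcategory. If every object of $\mathcal B$ is a retract of a finite direct sum
of objects of $\mathcal A$, then the two have the same completion, so that
$\Add(\mathcal B,D)\simeq\Add(\mathcal A,D)$ by extension and restriction.

\section{Deviations and Cross-Effects}

\begin{definition}
A \textbf{deviation} of order $k\geq1$ is an arrow of $\Z C$ of the form
$$
(p_1-q_1)\otimes\cdots\otimes(p_k-q_k),\qquad p_i,q_i\in C(M_i,N).
$$
Let $\mathfrak d_n$ be the ideal generated by the deviations of order $n+1$. A
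functor is \textbf{polynomial} of degree $n$ if it annihilates $\mathfrak d_n$.
These functors form the category $\Pol_n(C,D)$.
\end{definition}

Thus ``degree $n$'' means degree at most $n$. The notion is independent of the
frame, and passes to subfunctors and quotients.

For an element $x$ of a based set $X$, let $\epsilon_x$ be the endomorphism of
$\ob X$ that maps $\Omega_x$ into $B$ by $u$ and fixes the other summands. These
are commuting idempotents. For $A\subseteq X$, the product
$\pi_A=\prod_{x\notin A}\epsilon_x$ splits as $\iota_A\rho_A$, where
$\iota_A\colon\ob A\to\ob X$ is the inclusion and $\rho_A\iota_A=1$. Put
$$
e_X=\prod_{x\in X}(1-\epsilon_x)=\sum_{A\subseteq X}(-1)^{|X\setminus A|}\pi_A .
$$

\begin{definition}
The \textbf{cross-effect} $\ce_XF$ is the image of the idempotent $F(e_X)$.
\end{definition}

The idempotents
\begin{equation}\label{E: Idempotents}
\iota_Ae_A\rho_A=\prod_{x\in A}(1-\epsilon_x)\prod_{x\notin A}\epsilon_x,
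\qquad A\subseteq X,
\end{equation}
are orthogonal with sum $1$. Hence $F\ob X=\bigoplus_{A\subseteq X}\ce_AF$. The
arrow $\pi_I$ acts on the summand $\ce_AF$ as the identity if $A\subseteq I$, and
as zero otherwise. For functors into abelian groups, it follows that
\begin{equation}\label{E: Tensor}
\ce_X(F_1\otimes\cdots\otimes F_n)=\bigoplus_{A_1\cup\dots\cup A_n=X}
\ce_{A_1}F_1\otimes\cdots\otimes\ce_{A_n}F_n .
\end{equation}
When the base is a zero object, these are the classical cross-effects.

\section{The Labyrinth Category}

A \textbf{maze} from the based set $Z$ to the based set $X$ is an arrow
$\alpha\colon\ob Z\to\ob X$ of $C$ such that
$$
\alpha\epsilon_z\neq\alpha\quad\text{for all }z\in Z,\qquad
\epsilon_x\alpha\neq\alpha\quad\text{for all }x\in X.
$$

\begin{definition}
The objects of the \textbf{Labyrinth Category} $\Laby=\Laby(C)$ are the based
sets. The group $\Laby(Z,X)$ is free abelian on symbols $[\alpha]$, one for each
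maze. We put $[\alpha]=0$ for all other arrows $\ob Z\to\ob X$. Mazes $\beta$
from $Z$ to $Y$ and $\alpha$ from $Y$ to $X$ compose by the rule
$$
[\alpha][\beta]=\sum_{A\subseteq Y}(-1)^{|Y\setminus A|}[\alpha\pi_A\beta].
$$
\end{definition}

\begin{lemma}\label{L: Basis}
The rule $[\alpha]\mapsto e_X\alpha e_Z$, valid for all arrows $\alpha$, is an
isomorphism
$$
\Laby(Z,X)\cong e_X\,\Z C(\ob Z,\ob X)\,e_Z
$$
that respects composition. In particular, $\Laby$ is a pre-additive category.
\end{lemma}

\begin{proof}
If $\alpha$ is not a maze, then $e_X\alpha e_Z=0$, since $e_X\epsilon_x=0$ and
$\epsilon_ze_Z=0$. So the rule is consistent and the map is onto. In the
expansion $e_X\alpha e_Z=\sum\pm\pi_A\alpha\pi_{A'}$, no term with
$(A,A')\neq(X,Z)$ is a maze. Discarding the arrows that are not mazes is
therefore a left inverse. Expanding $e_Y$ in $e_X\alpha e_Y\beta e_Z$ gives the
law of composition.
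\end{proof}

\section{General Functors}

\begin{theorem}\label{S: Fun}
The formul\ae
$$
\Phi(F)(X)=\ce_XF,\qquad \Phi(F)[\alpha]=F(e_X\alpha e_Z)
$$
define an equivalence $\Phi\colon\Fun(C,D)\to\Add(\Laby,D)$. The functor $F$ is
recovered from $H=\Phi(F)$ by
\begin{equation}\label{E: Inverse}
F\ob X=\bigoplus_{A\subseteq X}H(A),\qquad
F(\alpha)=\big(H[\rho_A\alpha\iota_{A'}]\big)_{A\subseteq X,\;A'\subseteq Z}.
\end{equation}
\end{theorem}

\begin{proof}
By Lemma \ref{L: Basis}, $\Laby$ is the full subcategory of the completion of
$\Z C$ on the images of the $e_X$. By \eqref{E: Idempotents}, each $\ob X$ is a
direct sum of such images, with injections $\iota_Ae_A$ and projections
$e_A\rho_A$. This gives \eqref{E: Inverse}. Every object of $C$ is a retract of
some $\ob X$, so the Morita principle applies.
\end{proof}

Suppose that $C$ is a pointed theory, with base $0$. A maze is then a family of
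non-zero terms which together depend on every variable. The symbol
$[X\xleftarrow{f}Y\to Z]$ of \cite{X}, with structure map $\alpha$, acts on
cross-effects as our $[\Omega^f][\alpha]$. By the main theorem of \cite{X},
Theorem \ref{S: Fun} and the Yoneda lemma, the arrows $Z\to X$ of either
labyrinth category are the natural transformations $\ce_Z\to\ce_X$ on
$\Fun(C,\Ab)$. The two categories therefore agree, apart from the formal direct
sums adjoined in \cite{X}.

\section{Polynomial Functors}

\begin{theorem}\label{S: Pol}
A functor $F\colon C\to D$ has degree $n$ if and only if $\Phi(F)$ vanishes on
all based sets of more than $n$ elements.
\end{theorem}

\begin{proof}
We show that the $e_X$ with $|X|>n$ generate $\mathfrak d_n$. In terms of the
injections of the summands of $\ob X$,
$$
e_X=\mathrm{in}_B\otimes\bigotimes_{x\in X}(\mathrm{in}_x-\mathrm{in}_Bu).
$$
If $|X|>n$, keep $n+1$ of the differences, expand the others, and absorb the
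resulting arrows and $\mathrm{in}_B$ into the first difference. This expresses
$e_X$ by deviations of order $n+1$.

Conversely, let $\xi=\bigotimes_{i=0}^n(p_i-q_i)$ with $p_i,q_i\colon M_i\to N$.
Choose a base $B$ with arrows $b\colon B\to N$ and $N\to B$. As each $M_i$ is a
retract of a sum of generators, we may suppose that it is such a sum. All these
generators map to $B$, so they form a based set $X$, and $\xi$ is the restriction
of $b\otimes\xi\colon\ob X\to N$. Changing $p_i$ into $q_i$ one generator at a
time writes $b\otimes\xi$ as a sum of tensors
$\theta=b\otimes\bigotimes_x\theta_x$, in each of which $n+1$ of the $\theta_x$
are differences of two arrows. For such an $x$ we have $\theta\epsilon_x=0$,
because composing with $\epsilon_x$ replaces both arrows by $bu$. By
\eqref{E: Idempotents}, $\theta=\sum_{|A|>n}\theta\iota_Ae_A\rho_A$.
\end{proof}

Hence $\Pol_n(C,D)\simeq\Add(\Laby_{(n)},D)$, where $\Laby_{(n)}$ is the quotient
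of $\Laby$ in which the sets of more than $n$ elements are made zero. If $C$ has
a zero object, we may take it for the base and all objects for generators. The
theorem then shows that our notion of degree is the usual one.

\section{The Case of an Algebraic Theory}

From now on, $C$ is an algebraic theory. In this section we fix a presentation of
it by operations and equations.

A \emph{species} is a functor $H$ from finite sets and bijections to $D$. An
\emph{operator} $A\to A'$ on $H$ is a family of arrows $H(A+X)\to H(A'+X)$,
natural with respect to bijections of $X$. Here $+$ is disjoint union. It may
also be regarded as an operator $A+Y\to A'+Y$. Bijections give operators, called
renamings, which we usually suppress. Operators $\varphi\colon A\to A'$ and
$\psi\colon Y\to Y'$ \emph{commute} if their two composites $A+Y\to A'+Y'$ agree,
and we then write $\varphi\oplus\psi$ for this composite. In a commuting family,
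each operator must also commute with a copy of itself.

We consider species with the following operators:
\begin{itemize}
\item a \textbf{contraction} $\mu\colon[2]\to[1]$;
\item an \textbf{extension} $\omega_I\colon[1]\to I$, for each $k$-ary operation
$\omega$ and each $I\subseteq[k]$;
\item a \textbf{shift} $\delta_y\colon\emptyset\to\{y\}$.
\end{itemize}
They are subject to six axioms.
\begin{enumerate}
\item[I.] The contraction and the extensions form a commuting family, and $\mu$
is commutative and associative.
\end{enumerate}
Every surjection $f\colon A\to A'$ then determines an iterated contraction
$\mu_f\colon A\to A'$. We write $\nabla$ for the one from a disjoint union of
subsets onto their union. For a formal term $t$ and a subset $A$ of its set of
variables, define $t_A\colon[1]\to A$ recursively. If $t$ is a variable $y$, then
$t_A$ is the renaming for $A=\{y\}$ and zero otherwise. If
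$t=\omega(t^1,\dots,t^k)$, then
$$
t_A=\sum_{I\subseteq[k]}\ \sum_{\bigcup_{i\in I}A_i=A}
\nabla\Big(\bigoplus_{i\in I}t^i_{A_i}\Big)\omega_I .
$$
\begin{enumerate}
\item[II.] $\omega_I\mu=\sum_{I_1\cup I_2=I}\nabla(\omega_{I_1}\oplus\omega_{I_2})$.
\item[III.] $s_A=t_A$ for each defining equation $s=t$ and each $A$.
\end{enumerate}
For $A'\subseteq A$, let $f\colon A\to A'+y$ and $g\colon A+y\to A'+y$ fix $A'$
and send everything else to $y$. Define $d^A_{A'}\colon A\to A'+y$ by
$$
d^A_A=\delta_y,\qquad
d^A_{A'}=(-1)^{|A\setminus A'|}(\mu_f+\mu_g\delta_y)\quad(A'\neq A).
$$
\begin{enumerate}
\item[IV.] $\delta_z\delta_y=0$.
\item[V.] $\delta_y\mu=\sum_{\emptyset\neq A\subseteq[2]}\mu_{A\to[1]}\,d^{[2]}_A$.
\item[VI.] $\sum_{I\subseteq I'\subseteq[k]}d^{I'}_I\omega_{I'}-\omega_I\delta_y$
equals $d^{[1]}_\emptyset$ if $I=\emptyset$, and is zero otherwise.
\end{enumerate}

\begin{theorem}\label{S: Pres}
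The category $\Fun(C_+,D)$ is equivalent to the category of species with
operators satisfying Axioms \textup{I--VI}. The species of $F$ is
$X\mapsto\ce_XF$.
\end{theorem}

The proof takes three lemmata. Let $C'\subseteq C_+$ consist of the arrows
$\ob Z\to\ob X$ that fix $*$. It is the theory obtained from $C$ by freely
adjoining a constant $*$.

\begin{lemma}\label{L: Constant}
Functors $G\colon C'\to D$ are equivalent, by taking cross-effects, to species
with a contraction and extensions satisfying \textup{I--III}.
\end{lemma}

\begin{proof}
We use the standard presentation of a theory as a symmetric monoidal category
(\cite{Burroni}, \cite{BSZ}; our arrows are opposite to theirs). The generators
are the unit $\eta\colon\emptyset\to[1]$, the fold $m\colon[2]\to[1]$, and an
arrow $[1]\to[k]$ for each $k$-ary operation. The relations say that $(m,\eta)$
is a commutative monoid, that each operation is a homomorphism of monoids, and
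that the defining equations hold. For $C'$, the operations are the $\omega$ and
the new constant $c\colon[1]\to\emptyset$. A commuting family of operators
generates a symmetric monoidal category under $\oplus$. Thus a functor $G$ is a
species with commuting operators $\eta,m,c,\omega$ obeying these relations.

Write $\eta_x$ for the insertion of a variable $x$, and $c_x$ for the
substitution $x\mapsto *$, so that $\epsilon_x=\eta_xc_x$. As in
\eqref{E: Idempotents}, commuting operators $\eta,c$ with $c\eta=1$ amount to a
decomposition $G(X)=\bigoplus_{A\subseteq X}H(A)$, in which they act by inclusion
and projection. An operator $\gamma\colon S\to S'$ on $G$ commutes with both if
and only if it is given by a matrix of operators $\gamma^A_{A'}\colon A\to A'$ on
$H$, where $A\subseteq S$ and $A'\subseteq S'$. Two such operators commute if and
only if their entries do.

The unit law and $cm=c\oplus c$ prescribe every entry of $m$ except
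$\mu=m^{[2]}_{[1]}$: the entries $m^\emptyset_\emptyset$, $m^{\{1\}}_{[1]}$,
$m^{\{2\}}_{[1]}$ are renamings and the rest vanish. The relation
$\omega\eta=\eta^{\oplus k}$ says that $\omega^\emptyset_I$ is $1$ for
$I=\emptyset$ and $0$ otherwise, leaving the entries $\omega_I=\omega^{[1]}_I$
free. On multiplying matrices, commutativity and associativity of $m$ become
those of $\mu$, and compatibility of $\omega$ with $m$ becomes II. By induction,
a term $t$ has entries $t^{[1]}_A=t_A$, while $t^\emptyset_A$ is $1$ for
$A=\emptyset$ and $0$ otherwise. So the defining equations become III.
\end{proof}

Let $d_y\colon\ob X\to\ob{X+y}$ be the substitution $*\mapsto y$, and let
$m_{xy}$ fold $x$ onto $y$. In $C_+$, the arrow $d_y$ commutes with $\eta$, $m$
and all $\omega$, and
\begin{gather}
c_yd_y=1,\qquad d_yc_x=m_{xy}d_y, \label{E: D1}\\
d_zd_y=\eta_zd_y. \label{E: D2}
\end{gather}

\begin{lemma}\label{L: Descent}
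To extend $G\colon C'\to D$ to $C_+$ is to give an operator $d_y$ on $G$ that
commutes with $\eta$, $m$ and all $\omega$, and satisfies \eqref{E: D1} and
\eqref{E: D2}.
\end{lemma}

\begin{proof}
Every $\alpha\colon\ob Z\to\ob X$ is uniquely of the form $\tilde\alpha d_y$ with
$\tilde\alpha$ in $C'$. We must therefore put $F(\alpha)=G(\tilde\alpha)d_y$.
This takes the prescribed value on $d_y$, and extends $G$ because $c_yd_y=1$.

For $\gamma\colon\ob Z\to\ob X$ in $C'$, let $\gamma^z\colon\ob{Z+z}\to\ob{X+z}$
be the arrow of $C'$ that fixes $z$ and has the terms of $\gamma$, with $z$
written for $*$. The assignment $\gamma\mapsto\gamma^z$ is functorial. The
identity $d_zG(\gamma)=G(\gamma^z)d_z$ holds for the generators by hypothesis,
and so for all $\gamma$. Consequently
$$
F(\alpha)F(\beta)=G(\tilde\alpha)d_zG(\tilde\beta)d_y
=G(\tilde\alpha\tilde\beta^z)d_zd_y
=G(\tilde\alpha\tilde\beta^z\eta_z)d_y=F(\alpha\beta). \qedhere
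$$
\end{proof}

\begin{lemma}\label{L: Shift}
The operators $d_y$ of Lemma \ref{L: Descent} correspond bijectively to the
shifts on $H$ that satisfy \textup{IV--VI}.
\end{lemma}

\begin{proof}
Let $\epsilon'_x=\eta_xm_{xy}$ be the substitution $x\mapsto y$. We let
$e_X=\prod_{x\in X}(1-\epsilon_x)$ and $e'_X=\prod_{x\in X}(1-\epsilon'_x)$ act
also in the presence of further variables. From
$\epsilon_x\epsilon'_x=\epsilon'_x$ and $\epsilon'_x\epsilon_x=\epsilon_x$ we get
$$
e_Xe'_X=e_X,\qquad e'_Xe_X=e'_X .
$$

Suppose first only that $d_y$ commutes with $\eta$ and satisfies \eqref{E: D1}.
Then $d_y\epsilon_x=\epsilon'_xd_y$, so on $H(A)$ we have
$d_y=e'_Ad_y=e'_Ae_Ad_y$. The arrow $e_Ad_y$ takes values in $H(A)\oplus H(A+y)$,
and its first component is $1$, since $c_yd_y=1$. Calling the second $\delta_y$,
we obtain
\begin{equation}\label{E: Shift}
d_y|_{H(A)}=e'_A(1+\delta_y).
\end{equation}
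Conversely, for any shift, \eqref{E: Shift} defines an operator commuting with
$\eta$. It satisfies $c_yd_y=1$, as $c_ye'_A=e_Ac_y$. Both sides of
$d_yc_x=m_{xy}d_y$ vanish on $H(A)$ if $x\in A$. They agree there if $x\notin A$,
as $c_x\eta_x=1=m_{xy}\eta_x$.

It remains to express the vanishing of
$$
\Theta=d_y\gamma-\gamma d_y\quad(\gamma=m,\omega)
\qquad\text{and}\qquad \Theta=(d_z-\eta_z)d_y .
$$
In the last case we may assume that $d_z$ commutes with $m$. Each $\Theta$ then
commutes with $\eta$ and satisfies $\Theta\epsilon_x=\epsilon'_x\Theta$ for $x$
in the set $X$ of additional variables. So $\Theta e_X=e'_X(e_X\Theta e_X)$, and
the cross-effect decomposition in these variables shows that $\Theta=0$ if and
only if $e_X\Theta e_X=0$ for all $X$. On $H(A+X)$, formula \eqref{E: Shift}
gives
$$
e_Xd_y=e'_A(1+\delta_y)=1+\sum_{A'\subseteq A}d^A_{A'} .
$$

For $\gamma\colon S\to S'$ equal to $m$ or $\omega$, the condition thus reads
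$$
\sum_{I\subseteq I'\subseteq S'}d^{I'}_I\gamma^A_{I'}
=\sum_{A'\subseteq A}\gamma^{A'}_Id^A_{A'}
\qquad(A\subseteq S,\ I\subseteq S').
$$
It is automatic for $A\neq S$, since $\gamma\eta$ is composed of units and
renamings. Let $A=S$. For $\gamma=\omega$ it is VI. For $\gamma=m$ and $I=[1]$ it
is V. For $\gamma=m$ and $I=\emptyset$ it is
$-\mu-\mu\delta_y\mu=\mu+\mu_3\delta_y$, where $\mu_3$ contracts three points to
one. This follows from V, which after contraction to a point reads
$\mu\delta_y\mu=\mu_3\delta_y-2(\mu+\mu_3\delta_y)$.

Finally, $e_Xd_z=e_Xd_ze_X$, because $e_X\eta_x=0$ for $x\in X$. Hence, on $H(X)$,
$$
e_X(d_z-\eta_z)d_y=e_X(d_z-\eta_z)(1+\delta_y)
=\delta_z+\delta_z\delta_y-(\delta_z+\mu\delta_z\delta_y).
$$
The two surviving terms lie in different summands, so this vanishes exactly when
IV holds.
\end{proof}

In all three lemmata, morphisms are the maps of species that respect the
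operators, and the constructions preserve them. Theorem \ref{S: Pres} follows.

The initial object is easily restored. If $C$ has a constant, then $0$ is a
retract of $\Omega$, and $\Fun(C,D)\simeq\Fun(C_+,D)$. Otherwise no object of
$C_+$ maps to $0$. An extension to $C$ is then an arrow
$\zeta\colon F(0)\to F(\Omega)$ that equalises all parallel arrows out of
$\Omega$. It suffices to test the two injections into $\Omega+\Omega$, which
gives the single relation $\delta_y\zeta=0$.

\begin{corollary}\label{K: Finite}
If $C$ is finitely presented, then $\Pol_n(C,D)$ is the category of
representations in $D$ of a finite quiver with finitely many integral relations,
independent of $D$.
\end{corollary}

\begin{proof}
Set $H(X)=0$ for $|X|>n$. There remain the vertices $H([0]),\dots,H([n])$, and
possibly $F(0)$, with finitely many permutations and operators between them. The
laws of the symmetric groups, naturality, and Axioms I--VI have only finitely
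many instances starting at these vertices.
\end{proof}

If $C$ is pointed, with its constant $0$ among the operations, Lemma
\ref{L: Constant} presents Xantcha's category by Axioms I--III and the relation
$0_\emptyset=0$, which identifies $*$ with $0$. For monoids, the unit laws
determine every extension of the product except $h=\omega_{[2]}$. In degree two,
Axiom II says that $h\mu=1+(12)$. This gives the relation $\mu h\mu=2\mu$ of
Baues \& Pirashvili \cite{BP}.

\section{The Highest Cross-Effect}\label{A: Top}

Let $\Lambda$ be the ring generated by symbols $\partial_xt$, for each term $t$
in variables $X$ and each $x\in X$, subject to
$$
\partial_xx=1,\qquad \partial_xy=0\quad(y\neq x),\qquad
\partial_x\big(t(s_y)_{y}\big)=\sum_y\partial_xs_y\cdot\partial_yt .
$$
The Jacobian matrices $J(\alpha)=(\partial_x\alpha_z)$ make
$J(\Omega^X)=\Lambda^X$ a functor into right $\Lambda$-modules. Denote the basis
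vectors by $b_x$. For a unary term we write $\partial t$.

In the wreath product $\Lambda\wr\Sym_n=\Lambda^{\otimes n}\rtimes\Sym_n$, let
$\lambda^{(j)}$ denote $\lambda$ in the $j$th factor, so that
$\sigma\lambda^{(j)}=\lambda^{(\sigma j)}\sigma$. The \textbf{permanent} of an
$n\times n$ matrix over $\Lambda$ is
$$
\per(m_{ij})=\sum_{\sigma\in\Sym_n}\sigma\,
m_{\sigma1,1}^{(1)}\cdots m_{\sigma n,n}^{(n)} .
$$

\begin{theorem}\label{S: Top}
For $n\geq1$, let $E_n$ be the endomorphism ring of $[n]$ in $\Laby_{(n)}(C_+)$.
There is an isomorphism of rings
$$
\theta\colon E_n\to\Lambda\wr\Sym_n,\qquad
[\alpha]\mapsto\per(\partial_i\alpha_j-\partial_i\alpha_*).
$$
\end{theorem}

\begin{proof}
The cross-effect decomposition of $J\ob X$ is
$b_*\Lambda\oplus\bigoplus_x(b_x-b_*)\Lambda$, so $J$ has degree $1$. By
\eqref{E: Tensor}, $J^{\otimes n}$ has degree $n$, and $\ce_{[n]}J^{\otimes n}$
is the free right $\Lambda\wr\Sym_n$-module on $v=\bigotimes_j(b_j-b_*)$. The
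equation $\xi v=v\theta(\xi)$ thus defines a ring homomorphism. Projecting
$\bigotimes_jJ(\alpha)(b_j-b_*)$ to the cross-effect gives the stated formula.

Let $P=\Z C(\Omega,-)$ on $C_+$, and let $\bar P$ be the kernel of the
augmentation $P\to\Z$, which is onto. The projective functor
$$
Q_k=\Z C(\ob{[k]},-)\,e_{[k]}=P\otimes\bar P^{\otimes k}
$$
represents $\ce_{[k]}$. Let $V$ be the quotient of $\bar P$ by the images of all
maps $Q_k\to\bar P$ with $k\geq2$. By projectivity, $V$ has degree $1$, so
$V^{\otimes n}$ has degree $n$.

A map from $Q_n$ to a functor of degree $n$ kills $\bar P^{\otimes(n+1)}$, which
is a quotient of $Q_{n+1}$. It therefore factors through $\bar P^{\otimes n}$.
There it kills the images of all $Q_k\otimes\bar P^{\otimes(n-1)}=Q_{k+n-1}$ with
$k\geq 2$, so it factors through $V^{\otimes n}$. Thus $V^{\otimes n}$ is the
largest quotient of $Q_n$ of degree $n$. As $\Phi(Q_n)=\Laby([n],-)$, we conclude
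that $E_n=\ce_{[n]}V^{\otimes n}$.

The map $\bar P\to J$, $s-t\mapsto J(s)-J(t)$, factors through $V$. The map
$\ce_{[n]}V^{\otimes n}\to\ce_{[n]}J^{\otimes n}$ that it induces is
$\xi\mapsto\xi v$. By \eqref{E: Tensor}, it is enough to prove this bijective for
$n=1$.

Let $t'_x\in E_1$ be the class of the arrow that fixes $*$ and sends $x$ to
$t(*,\dots,x,\dots,*)$. These classes span $E_1=\ce_{[1]}V$, since the
differences $t(*,x)-*$ span $\bar P\ob{\{x\}}$. Extend an arrow
$\beta\colon\Omega^Y\to\Omega^X$ by $*\mapsto*$, and form its matrix
\eqref{E: Inverse} in $\Laby_{(1)}$. The entry from $\emptyset$ to $\{x\}$ is
zero, and the entry from $\{y\}$ to $\{x\}$ is $(\beta_y)'_x$. The matrices being
block triangular, the $t'_x$ satisfy the chain rule. They also have the right
values on variables. So $\partial_xt\mapsto t'_x$ defines a surjection
$\psi\colon\Lambda\to E_1$. Since $\theta\psi=1$, both maps are bijective.
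\end{proof}

\section{Restriction of Functors}

Let $n,r\geq1$. We say that $\Omega^r$ \textbf{detects degree $n$} if no non-zero
functor in $\Pol_n(C_+,\Ab)$ vanishes on $\Omega^r$. By \eqref{E: Inverse} and
Theorem \ref{S: Pol}, $\Omega^{n+1}$ always does.

\begin{lemma}
The object $\Omega^r$ detects degree $n$ if and only if, for every $D$,
evaluation on $\Omega^r$ is an equivalence from $\Pol_n(C_+,D)$ to the modules in
$D$ over the ring $(\Z C_+/\mathfrak d_n)(\Omega^r,\Omega^r)$.
\end{lemma}

\begin{proof}
Divide $\Z C_+/\mathfrak d_n$ by the ideal generated by the identity of
$\Omega^r$. If $\Omega^r$ detects degree $n$, all representable functors of the
quotient vanish. Every object of $\Z C_+/\mathfrak d_n$ is then a retract of a
finite direct sum of copies of $\Omega^r$, and the Morita principle applies. The
converse is clear.
\end{proof}

By a \textbf{representation} over a field $K$ we mean a non-zero left module $W$
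over $K\Lambda=K\otimes_\Z\Lambda$, of any dimension. Put
$$
W'=\sum_{t\text{ unary}}(\partial t-1)W,\qquad
W^{(r)}=\{w\in W^r\mid w_1+\cdots+w_r\in W'\}.
$$

These spaces are the values of a functor. Let $N(\Omega^X)\subseteq\Lambda^X$ be
the additive span of the columns $J(s)-J(t)$, for terms $s,t$. It is a right
submodule, because for any term $p$,
$$
\big(J(s)-J(t)\big)\,\partial_yp=J\big(p(t,\dots,s,\dots,t)\big)-J\big(p(t,\dots,t)\big).
$$
Then $G_W(\Omega^X)=N(\Omega^X)W\subseteq W^X$ is a subfunctor of
$J\otimes_\Lambda W$, and so has degree $1$. It contains every vector with sum
zero, and $G_W(\Omega)=W'$. Applying an injection and the fold,
$\Omega\to\Omega^r\to\Omega$, we find $G_W(\Omega^r)=W^{(r)}$.

For an arrow $\beta\colon\Omega^r\to\ob{[n]}$ and $i\in[n]$, we denote by
$u_i=(\partial_i\beta_1,\dots,\partial_i\beta_r)$ the $i$th row of $J(\beta)$. It
maps $W^r$ to $W$.

\begin{theorem}\label{S: Rank}
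For any algebraic theory, $\Omega^r$ detects degree $n$ if and only if the
following holds. For every field $K$ and every list $W_1,\dots,W_n$ of
representations over $K$, there is an arrow $\beta\colon\Omega^r\to\ob{[n]}$ such
that
$$
(u_i)_{i\in I}\colon W^{(r)}\to W^I\quad\text{has rank at least }|I|
$$
whenever $I\subseteq[n]$ and $W_i=W$ for all $i\in I$.
\end{theorem}

We need Rado's theorem \cite{Rado}: given finitely many subspaces of a
finite-dimensional space, any $k$ of which span a space of dimension at least
$k$, one can choose linearly independent vectors, one from each. We also need the
following lemma, whose proof is a standard argument of Martindale
\cite{Martindale}.

\begin{lemma}\label{L: Simple}
Let $S$ be a simple ring with centre $K$, generated by mutually commuting
$K$-subalgebras $A_1,\dots,A_n$. Then $S=A_1\otimes_K\cdots\otimes_KA_n$, and
each $A_j$ is simple with centre $K$.
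\end{lemma}

\begin{proof}
The second assertion follows from the first, so by induction we may take $n=2$.
Suppose that $\sum_{l=1}^ka_l\otimes a'_l$ is a non-zero element of the kernel of
$A_1\otimes A_2\to S$, with $k$ least. Both families $(a_l)$ and $(a'_l)$ are
then independent. For $x\in A_1$, the shorter element
$\sum_l(a_1xa_l-a_lxa_1)\otimes a'_l$ lies in the kernel. So $a_1xa_l=a_lxa_1$
for all $x\in A_1$, and hence for all $x\in S$.

Write $1=\sum p_ha_1q_h$ and put $c=\sum p_ha_lq_h$. Then $cxa_1=xa_l$ for all
$x\in S$. Thus $ca_1=a_l$, and $(cx-xc)Sa_1=0$, so that $c$ is central. This
forces $k=1$. But then $a_1Sa'_1=0$, which is impossible in a simple ring.
\end{proof}

\begin{proof}[Proof of Theorem \ref{S: Rank}]
Given a list of representations, we divide $[n]$ into \emph{blocks} $I$ of
indices with the same representation $W_I$.

\emph{Necessity.} Suppose that some list admits no $\beta$. The functor
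$$
F=\bigotimes_I{\textstyle\bigwedge^{|I|}}G_{W_I},
$$
formed over $K$, has degree $n$ by \eqref{E: Tensor}. Choose a non-zero linear
form $\ell_i$ on each $W_i$, and define a linear form on $F\ob{[n]}$ by
$$
\chi\Big(\bigotimes_I\bigwedge_{j\in I}g_j\Big)
=\prod_I\det\big(\ell_i((g_j)_i)\big)_{i,j\in I}.
$$
Taking $g_j\in(b_j-b_*)W_j$ shows that $\chi\neq0$. For every $\beta$, the forms
$\ell_iu_i$ on $W_I^{(r)}$ are linearly dependent for some block $I$, whence
$\chi F(\beta)=0$. The quotient of $F$ by the subfunctor generated by
$F(\Omega^r)$ is therefore non-zero, and it vanishes on $\Omega^r$.

\emph{Sufficiency.} Assume the condition, and let $F\neq0$ have degree $n$ and
vanish on $\Omega^r$. Then $\ce_\emptyset F=F(\Omega)=0$. The condition for $n$
implies that for any smaller positive number: lengthen the list, and substitute
$*$ for the surplus variables. So we may suppose that $\ce_{[n]}F\neq0$.

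By Theorem \ref{S: Top}, this is a module over $\Lambda\wr\Sym_n$. Its
annihilator $\mathfrak I$ is a proper ideal, which contains $\theta[\beta\gamma]$
for all $\gamma\colon\ob{[n]}\to\Omega^r$ and $\beta\colon\Omega^r\to\ob{[n]}$.
This element is $\per(u_iv_j)$ with $v_j=J(\gamma_j)-J(\gamma_*)$. Fixing
$\gamma_*$ and using additivity in each column, we see that
\begin{equation}\label{E: Permanents}
\per(u_iv_j)\in\mathfrak I\qquad
\text{for all $\beta$ and all }v_1,\dots,v_n\in N(\Omega^r).
\end{equation}

\emph{Step 1: passage to a simple ring.} Let $R=\Lambda^{\otimes n}$. The
$R$-bimodule $\Lambda\wr\Sym_n$ is generated by the permutations. Hence
$\mathfrak I$ lies in a maximal proper sub-bimodule $\mathfrak M$, and this omits
some permutation $\tau$. Replacing $\mathfrak M$ by $\mathfrak M\tau^{-1}$, we
may suppose that $1\notin\mathfrak M$. The quotient bimodule is then the simple
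ring $R/(R\cap\mathfrak M)$. Extend scalars from its centre to an algebraic
closure $K$. The result is a simple ring $S$ with centre $K$, generated by the
commuting images $A_j$ of $n$ homomorphisms $\phi_j\colon K\Lambda\to S$. The
classes $s_\sigma\in S$ of the permutations satisfy
\begin{equation}\label{E: Twist}
s_1=1,\qquad s_\sigma\phi_j(a)=\phi_{\sigma j}(a)s_\sigma .
\end{equation}
Let $KN$ be the $K$-span of $N(\Omega^r)$ in $(K\Lambda)^r$. Map
\eqref{E: Permanents} to $S$ and multiply on the left by $\prod_i\phi_i(a_i)$.
This gives
\begin{equation}\label{E: Vanishing}
\sum_\sigma s_\sigma\prod_j\phi_j(a_{\sigma j}u_{\sigma j}v_j)=0
\end{equation}
for all $\beta$, all $a_i\in K\Lambda$ and all $v_j\in KN$. By Lemma
\ref{L: Simple}, $S=\bigotimes_jA_j$ with simple factors.

\emph{Step 2: if $s_\sigma\neq0$ and $\sigma j\neq j$, then
$\Ker\phi_j=\Ker\phi_{\sigma j}$ and $A_j$ is finite-dimensional.} By
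\eqref{E: Twist}, $s_\sigma S=Ss_\sigma$ is a non-zero ideal. So $s_\sigma$ is
invertible, and the kernels agree. Write $s_\sigma=\sum_lp_l\otimes q_l$, with
$p_l\in A_j$ and with independent $q_l$ in the product of the other factors. Then
$$
\sum_lp_l\phi_j(a)\otimes q_l=\sum_lp_l\otimes\phi_{\sigma j}(a)q_l ,
$$
so the $p_l$ span a non-zero right ideal of finite dimension. The simple algebra
$A_j$ acts faithfully on it.

\emph{Step 3: isolating the identity.} For each ideal $\mathfrak p$ among the
$\Ker\phi_j$, choose one simple $K\Lambda/\mathfrak p$-module, and let $W_j$ be
the one chosen for $\Ker\phi_j$. Take the arrow $\beta$ that the condition
provides for this list.

If $A_j$ is infinite-dimensional, the condition for $\{j\}$ yields $v_j\in KN$
with $\phi_j(u_jv_j)\neq0$. In this case put $a_j=1$.

Now let $I$ be a block whose algebra is finite-dimensional, and hence equal to
$\End_K(W)$ for $W=W_I$. The rank conditions for the subsets of $I$ are exactly
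Rado's conditions for the subspaces $\{\ell u_i\mid\ell\in W^*\}$ of the dual of
$W^{(r)}$. So there are $\ell_i\in W^*$ and $w_j\in W^{(r)}$ such that
$(\ell_iu_iw_j)_{i,j\in I}$ is the identity matrix. The image of $KN$ in
$\Hom_K(W,W^r)$ is a right $\End_K(W)$-submodule, and the images of its members
span $W^{(r)}$. It is therefore all of $\Hom_K(W,W^{(r)})$. Choose $v_j\in KN$
acting with image $Kw_j$, and $a_i\in K\Lambda$ acting with kernel $\Ker\ell_i$.
For $i,j\in I$, the element $\phi_j(a_iu_iv_j)$ is then non-zero if and only if
$i=j$.

With these choices, Step 2 shows that every term of \eqref{E: Vanishing} with
$\sigma\neq1$ is zero. The remaining term is a tensor product of non-zero
elements of the $A_j$. This contradiction proves the theorem.
\end{proof}

In the rank just below $n+1$, the undetected functors can be described
completely. Let $R_1$ be the quotient of $\Lambda$ by the relations
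$\partial t=1$ for all unary terms, and for $n\geq2$ let $R_n$ be the largest
commutative quotient of $R_1$. The columns of a Jacobian matrix have sum $1$ in
$R_n$. Hence the vectors with sum zero form a subfunctor
$L(\Omega^X)\subseteq R_n^X$ on $C_+$.

\begin{theorem}\label{S: Exterior}
The functor $M\mapsto\bigwedge^n_{R_n}L\otimes_{R_n}M$ is an equivalence from
left $R_n$-modules to the functors in $\Pol_n(C_+,\Ab)$ that vanish on
$\Omega^n$. In particular, $\Omega^n$ detects degree $n$ if and only if $R_n=0$.
\end{theorem}

\begin{proof}
If $F$ has degree $n$ and vanishes on $\Omega^n$, then $\Phi(F)$ is concentrated
on the sets of $n$ elements. On such functors, $F\mapsto\ce_{[n]}F$ is therefore
fully faithful into $\Lambda\wr\Sym_n$-modules.

The module $L\ob X$ is free on the $b_x-b_*$, so $\bigwedge^nL\otimes M$ is such
a functor. Its highest cross-effect is $M$, on which $[\alpha]$ acts by
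$\det(\partial_i\alpha_j-\partial_i\alpha_*)$. This is the action through the
surjection
$$
\Lambda\wr\Sym_n\to R_n,\qquad
\sigma\mapsto\operatorname{sgn}\sigma,\quad\lambda^{(j)}\mapsto\lambda .
$$

It remains to see that the action always factors through this surjection. An
endomorphism $\alpha$ of $\ob{[n]}$ whose terms involve only the variables
$x_1,\dots,x_n$ factors through $\Omega^n$, and so acts as zero. The choice
$\alpha_*=t(x_1)$, $\alpha_j=x_j$ has permanent $1-(\partial t)^{(1)}$. For
$n\geq2$, the choice $\alpha_*=x_1$, $\alpha_1=x_2$ and $\alpha_j=x_j$
($j\geq2$) has permanent $-1-(12)$. So every transposition acts as $-1$. By
conjugation, all the $\lambda^{(j)}$ then act alike, and for $n\geq 2$ these
actions commute with each other.
\end{proof}

\section{The Case of a Taylor Term or a Unit}

A \textbf{Taylor term} \cite{Taylor} is a term $t(x_1,\dots,x_m)$ with
$t(x,\dots,x)=x$ that satisfies, for each $i$, an identity $t(\dots)=t(\dots)$
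whose arguments are all $x$ or $y$, with $x$ in the $i$th place on the left and
$y$ in that place on the right. Mal'cev terms, majority terms and semilattice
operations are examples. A \textbf{unit} for a binary term $t$ is a constant $c$
with $t(x,c)=x=t(c,x)$.

\begin{lemma}\label{L: Ample}
Suppose that $C$ has a Taylor term, or a binary term with a unit. For $k\geq1$,
let $O_k\subseteq\Lambda^{\otimes k}$ be the additive span of the tensors
$\partial_1s\otimes\cdots\otimes\partial_ks$, for terms $s(*,x_1,\dots,x_k)$.
Then $1\in O_k$.
\end{lemma}

\begin{proof}
The case $k=1$ is clear, so let $k\geq2$. Let $t$ be the given term, of arity
$m$, and put $a_i=\partial_it$. For a map $\kappa\colon[k]\to[m]$, substitute in
the $i$th place of $t$ a term $s^i$ in $*$ and the variables $\kappa^{-1}(i)$.
The resulting tensor is $\bigotimes_j(\partial_js^{\kappa j}\cdot a_{\kappa j})$.
If $\kappa$ is not constant, the induction hypothesis applies to its fibres and
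gives $\bigotimes_ja_{\kappa j}\in O_k$.

In the presence of a unit, $a_1=a_2=1$, and we are done. For a Taylor term,
differentiating the $i$th identity with respect to $x$ expresses $a_i$ as an
integral combination of the other $a_j$. Using this in one factor gives
$a_i^{\otimes k}\in O_k$. As $\sum a_i=1$, it follows that
$1=(\sum a_i)^{\otimes k}\in O_k$.
\end{proof}

\begin{theorem}\label{S: Taylor}
Suppose that $C$ has a Taylor term, or a binary term with a unit. Then $\Omega^r$
detects degree $n$ if and only if
$$
(r-1)\dim W+\dim W'\geq n
$$
for every representation $W$ over every field, where $0\cdot\infty=0$.
\end{theorem}

\begin{proof}
The left-hand side is $\dim W^{(r)}$. Necessity follows from Theorem
\ref{S: Rank}, applied to the list $W,\dots,W$.

Conversely, take any list. For each block $I$, choose independent vectors
$g_j\in W_I^{(r)}$, $j\in I$. The forms $w\mapsto\ell(w_l)$ separate the points
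of $W_I^r$. So there are forms $\ell_i$ on $W_i$ and a map
$\kappa\colon[n]\to[r]$ for which the additive map
$$
\Psi\colon\Lambda^{\otimes n}\to K,\qquad
a_1\otimes\cdots\otimes a_n\mapsto
\prod_I\det\big(\ell_i(a_i(g_j)_{\kappa i})\big)_{i,j\in I}
$$
satisfies $\Psi(1)\neq0$. Apply Lemma \ref{L: Ample} to the fibres of $\kappa$.
We obtain terms $\beta_l$, in $*$ and the variables $\kappa^{-1}(l)$, such that
$\Psi(\bigotimes_i\partial_i\beta_{\kappa i})\neq0$. For this $\beta$ we have
$u_iw=\partial_i\beta_{\kappa i}\cdot w_{\kappa i}$. The forms $\ell_iu_i$ are
thus independent on $W_I^{(r)}$ for each block $I$, which implies the condition
of Theorem \ref{S: Rank}.
\end{proof}

\begin{corollary}\label{K: Modules}
Let $C$ be the category of finitely generated free right modules over a ring $A$.
Let $\nu$ be the least dimension of a non-zero representation of $A$ over any
field, or $\infty$ if there is none of finite dimension. Then $A^r$ detects
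degree $n$ if and only if $r\nu\geq n$.
\end{corollary}

\begin{proof}
Addition has a unit, so both its derivatives equal $1$. It follows that
$a\mapsto\partial(xa)$ is a surjective ring homomorphism $A\to\Lambda$. Reading
off the coefficients of terms gives its inverse. The zero term shows that $W'=W$.
\end{proof}

Over the real quaternions, for example, the least rank that detects degree $n$ is
$\lceil n/2\rceil$. Over a Weyl algebra of characteristic zero, $\nu=\infty$, and
the polynomial functors of every degree are classified by the action of the
multiplicative monoid of $A$ on $F(A)$.

The hypothesis of Theorem \ref{S: Taylor} cannot be dropped. Let $M$ be the
multiplicative monoid of endomorphisms of an infinite-dimensional vector space.
Take the theory of pointed right $M$-sets on which $0\in M$ acts as the constant
map to the base point. The vector space is a representation of $\Lambda$. There
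are $p_1,p_2,q_1,q_2\in M$ with $p_iq_j$ equal to $1$ for $i=j$ and to $0$
otherwise. So every representation $W$ contains a copy of $W\oplus W$ as a vector
space, and $W'=W$ is infinite-dimensional. The inequality therefore holds for all
$r$ and $n$. However, each term involves at most one variable, so at most $r$ of
the rows $u_i$ are non-zero. By Theorem \ref{S: Rank}, $\Omega^r$ fails to detect
degree $n$ whenever $r<n$.

\end{document}
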